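# Equivalence and strictification theorems for homotopical algebraic quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, under the time-slice axiom, algebraic quantum field theories and time-orderable prefactorization algebras on globally hyperbolic spacetimes are equivalent, with values in any symmetric monoidal ∞-category. We also prove that the homotopy time-slice axiom of additive locally covariant theories can be strictified in every dimension. The second proof constructs a universal non-Hausdorff Cauchy development of a spacetime.

## 1. Introduction

### The two operads

Fix $m\ge1$. A *spacetime* is an oriented, time-oriented, globally hyperbolic Lorentzian $m$-manifold, possibly disconnected or empty. A *region* is a causally convex open subset. It is *Cauchy* if it contains a Cauchy surface. We write $\mathrm{Reg}(M)$ for the poset of regions of $M$, and $\mathrm{RC}(M)$ for the relatively compact ones.

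The morphisms of the essentially small category $\mathbf{Loc}$ of spacetimes are the isometries onto regions that preserve both orientations. Let $W$ be the class of morphisms with Cauchy image. For regions of a spacetime, write
$$U\rhd V\iff J^+(U)\cap V=\emptyset,\qquad U\perp V\iff U\rhd V\text{ and }V\rhd U .$$
We apply the same notation to morphisms through their images.

An *orthogonal category* is a small category $\mathbf C$ with a symmetric relation $\perp$ on morphisms with a common target, stable under pre- and post-composition. Benini, Schenkel and Woike [BSW] associate to it a colored operad $\mathcal O_{\mathbf C}$. An operation is a finite family $(f_i:M_i\to N)_{i\in I}$ with a linear order on $I$, modulo exchanging adjacent orthogonal morphisms. Two orders are equivalent exactly when they agree on all non-orthogonal pairs. So the class of the order is an acyclic orientation $i\to j$ of the graph of non-orthogonal pairs.

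Algebras over $\mathcal O=\mathcal O_{\mathbf{Loc}}$ are *algebraic quantum field theories* (AQFTs).

The operations such that $i\to j$ implies $f_i\rhd f_j$ form a suboperad $\Phi:t\mathcal P\to\mathcal O$. They correspond bijectively to the families that can be ordered so that $f_i\rhd f_j$ for $i<j$. Algebras over $t\mathcal P$ are the *time-orderable prefactorization algebras* (tPFAs) of [BPS], the Lorentzian version of the prefactorization algebras of Costello and Gwilliam [CG].

Gauge theories take values in an ∞-category $\mathcal V$, such as the derived ∞-category $\mathcal D(k)$ of a field. Write $\mathrm{AQFT}^W(\mathcal V)$ and $\mathrm{tPFA}^W(\mathcal V)$ for the ∞-categories of algebras that send $W$ to equivalences. This condition is the *(homotopy) time-slice axiom*. A functor $A$ on $\mathbf{Loc}$ is *additive* if
$$\operatorname*{colim}_{U\in \mathrm{RC}(M)}A(U)\longrightarrow A(M)\tag{1}$$
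is an equivalence for all $M$. This says that observables have compact support.

### What was known

**The comparison problem.** Benini, Perin and Schenkel [BPS] proved that additive AQFTs and additive tPFAs satisfying the time-slice axiom are equivalent when $\mathcal V$ is an ordinary cocomplete closed symmetric monoidal category. This excludes gauge theories, for which examples were compared in [BMS], following [GR].

Benini, Carmona, Grant-Stuart and Schenkel [BCGS], working over a subcategory $\mathbf{Loc}^{\rm rc}$, reduced the ∞-categorical problem to individual spacetimes and left it open. It is recorded as still open in [ACP] (June 2026).

**The strictification problem.** Can a cochain-valued theory that sends $W$ to quasi-isomorphisms be replaced by one that sends $W$ to isomorphisms? Benini, Carmona and Schenkel [BCS] proved this in four cases: a fixed spacetime, $m=1$, two-dimensional conformal theories, and relative Cauchy evolution (extending [BFS]). They left open the locally covariant case in every dimension $m\ge2$. Further results on fixed spacetimes are in [BCGS, ACP].

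### Results

**Theorem A.** *For every symmetric monoidal ∞-category $\mathcal V$, and more generally every ∞-operad, the functor*
$$\Phi^*:\mathrm{AQFT}^W(\mathcal V)\longrightarrow \mathrm{tPFA}^W(\mathcal V)$$
*is an equivalence. Equivalently, $\Phi$ induces an equivalence of localized ∞-operads $t\mathcal P[W^{-1}]\simeq\mathcal O[W^{-1}]$.*

*The same holds with $\mathbf{Loc}$ replaced by any small category fibered in groupoids over $\mathbf{Loc}$, with $\rhd$, $\perp$ and $W$ pulled back.*

The last clause covers nets on $\mathrm{Reg}(M)$ or $\mathrm{RC}(M)$, and spacetimes with spin structures or background bundles. No additivity is assumed, so the theorem strengthens [BPS] even for vector spaces.

For the second result, let $k$ be a field of characteristic zero. A *dg AQFT* is a strict $\mathcal O$-algebra in cochain complexes, that is, a functor from $\mathbf{Loc}$ to dg algebras satisfying Einstein causality. Let $\mathbf H$ be the category of dg AQFTs for which the maps (1) and the maps induced by $W$ are quasi-isomorphisms. Let $\mathbf S\subset\mathbf H$ be the full subcategory where they are isomorphisms.

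**Theorem B.** *For every $m$ there are an ordinary orthogonal category $\mathbf D$ and an orthogonality-preserving functor $\lambda:\mathbf{Loc}\to\mathbf D$, sending $W$ to isomorphisms, such that the following hold.*

1. *If $\mathcal V$ is presentably symmetric monoidal and $\mathfrak A\in\mathrm{AQFT}^W(\mathcal V)$ is additive, then the unit $\mathfrak A\to\lambda^*\lambda_!\mathfrak A$ of operadic left Kan extension is an equivalence.*
2. *Every object of $\mathbf H$ is joined to an object of $\mathbf S$ by a natural zigzag of quasi-isomorphisms. The inclusion $\mathbf S\subset\mathbf H$ becomes an equivalence of ∞-categories after inverting quasi-isomorphisms.*

Together with operadic rectification, these theorems show that every additive, homotopy-coherent tPFA in $\mathcal D(k)$ satisfying the homotopy time-slice axiom comes from a dg AQFT in which all axioms hold strictly. That AQFT is unique up to quasi-isomorphism.

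We do not decide strictification for non-additive theories, and, as in [BSW], we do not treat $*$-involutions. Section 7 shows that $\mathbf{Loc}$ cannot be replaced by $\mathbf{Loc}^{\rm rc}$ in Theorem A.

## 2. Preliminaries

### Categorical facts

Colimits are ∞-categorical. "Presentably symmetric monoidal" means presentable, with $\otimes$ preserving colimits in each variable. For such $\mathcal V$ we use the following.

**(K1)** [HTT, 4.1.3.1] A functor $u:\mathcal K\to\mathcal L$ is cofinal if every $l/u$ is weakly contractible. In particular, right adjoints are cofinal.

**(K2)** [HA, §3.1.3] For a map $\phi:\mathcal P\to\mathcal Q$ of small operads, restriction of algebras has a left adjoint, with
$$\phi_!A(N)=\operatorname*{colim}_{\mathcal K_\phi(N)}\ \bigotimes_iA(M_i).$$
An object of $\mathcal K_\phi(N)$ is a finite family $(M_i)_{i\in I}$ of colors of $\mathcal P$ with a $\mathcal Q$-operation $(\phi M_i)\to N$. A morphism is a map $\alpha:I\to I'$ together with $\mathcal P$-operations $(M_i)_{\alpha i=j}\to M'_j$, compatible with the operations to $N$. The unit of the adjunction is the structure map of the colimit at the identity operation.

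**(K3)** [HA, 2.4.3.18, §§3.2.2–3.2.3] If $\perp$ is empty, $\mathcal O_{\mathbf C}$-algebras are functors $\mathbf C\to\mathrm{Alg}(\mathcal V)$, naturally in $\mathbf C$. The ∞-category $\mathrm{Alg}(\mathcal V)$ of associative algebras is cocomplete. Its forgetful functor is conservative and preserves filtered colimits.

### Geometric facts

The following are standard [ON, Ch. 14; BGP, App. A.5; BS]. Curves are piecewise smooth, and $\Sigma$ denotes a Cauchy surface.

**(F1)** Global hyperbolicity is equivalent to the existence of a Cauchy surface, and also to causality together with compactness of causal diamonds. In a spacetime, $\ll$ is open and $\le$ is a closed partial order. For open $U$ we have $J^\pm(U)=I^\pm(U)$, and the *hull* $I^+(U)\cap I^-(U)$ is the smallest region containing $U$.

**(F2)** For compact $K$, the sets $J^+(K)\cap J^-(K)$ and $J^\mp(K)\cap J^\pm(\Sigma)$ are compact. Consequently:

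- $\mathrm{RC}(M)$ is directed and exhausts $M$;
- a compact causally convex set has a neighborhood basis of regions;
- a closed set $Z\subset J^+(\Sigma)$ has closed $J^+(Z)$, and has a $\le$-minimal point if it is nonempty.

**(F3)** A region $S\subset M$ is Cauchy if and only if every inextendible timelike curve meets it, or equivalently every inextendible causal curve does. Cauchy surfaces of $S$ are then Cauchy surfaces of $M$.

**(F4)** Two parallel morphisms of $\mathbf{Loc}$ that agree on a Cauchy region are equal, since an isometry of a connected manifold is determined by one germ.

**Lemma 2.1.**

(a) *If $P,Q$ are regions of $M$ and $P\cap Q$ is Cauchy in $Q$, then $P\cup Q$ is a region in which $P$ is Cauchy.*

(b) *Let $X=P\cup Q$ be a Hausdorff, oriented and time-oriented Lorentzian manifold, where $P,Q$ are open and are spacetimes. Suppose $P\cap Q$ is a region of $P$ and a Cauchy region of $Q$. Then $X$ is a spacetime, $P$ and $Q$ are regions, and $P$ is Cauchy.*

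(c) *Let $S\subset M$ be a Cauchy region and $K\subset M$ compact. Every sufficiently large $S_0\in\mathrm{RC}(S)$ is Cauchy in some $M_0\in\mathrm{RC}(M)$ containing $K$.*

(d) *Let $F\subset M$ be a closed future set whose complement is Cauchy. Let $K$ be compact and causally convex, with $J^-(K)\cap F\subset K$. Then $K$ has a neighborhood basis of regions $O$ in which $O\setminus F$ is Cauchy.*

*Proof.* (a) An inextendible causal curve meets each of $P,Q$ in an interval. If it meets $Q$, these intervals overlap.

(b) Let $\gamma:\mathbb R\to X$ be an inextendible causal curve. It is inextendible in $P$ on each component of $\gamma^{-1}(P)$, and likewise for $Q$. Each such component meets $\gamma^{-1}(P\cap Q)$ in an interval, which is nonempty for the $Q$-components. So each component meets at most one component of the other kind, and each $Q$-component meets one.

Since $\mathbb R$ is connected, there is exactly one $P$-component and at most one $Q$-component. Thus $P,Q$ are causally convex, and a Cauchy surface of $P$ is one of $X$.

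(c) Choose $U\in\mathrm{RC}(M)$ containing $K$, and $\Sigma\subset S$. Let $S_0$ contain the compact set $\Sigma\cap(J^+(\overline U)\cup J^-(\overline U))$. Then every inextendible timelike curve meeting $U$ meets $S_0$. Let $M_0$ be the hull of $U\cup S_0$.

Let $\gamma$ be an inextendible timelike curve through $z\in M_0\setminus(U\cup S_0)$. Up to time reversal, $u\ll z\ll s$ with $u\in U$ and $s\in S_0$. Follow a past-inextendible timelike curve through $u$ to $z$, and continue along $\gamma$. This curve meets $S_0$. By causal convexity of $S_0$, it does so after $z$. Hence $\gamma$ meets $S_0$.

(d) Given a region $O_1\supset K$, put $O=O_1\setminus J^+(F\setminus O_1)$. By (F2) this is a region. It contains $K$ and satisfies $J^-(O)\cap F\subset O$. If an inextendible timelike curve meets $O\cap F$, its first point in $F$ therefore lies in $O$. Slightly earlier points lie in $O\setminus F$. ∎

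**Lemma 2.2.** *Let $A$ be an additive functor to a cocomplete ∞-category. If $\mathrm{RC}(M)\subset\mathcal R\subset\mathrm{Reg}(M)$, then $\operatorname{colim}_{\mathcal R}A\simeq A(M)$.*

*Proof.* For $V\in\mathcal R$, the $U\in\mathrm{RC}(M)$ contained in $V$ form a directed set. The poset $\mathrm{RC}(V)$ is the directed union of the corresponding $\mathrm{RC}(U)$. Additivity therefore gives $\operatorname{colim}_UA(U)\simeq A(V)$. So $A|_{\mathcal R}$ is left Kan extended from $\mathrm{RC}(M)$, and the claim follows. ∎

## 3. Words and traces

Both theorems use one combinatorial lemma.

Let $R$ be a poset with two relations $\perp\ \subset\ \rhd$, where $\perp$ is symmetric and both are inherited by smaller elements. Call a word $(U_1,\dots,U_n)$ in $R$ *ordered* if $U_i\rhd U_j$ for all $i<j$. Assume:

**(R)** Every ordered word has a join. If an ordered word is cut into two consecutive pieces with joins $U$ and $V$, then $U\rhd V$.

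Define two categories.

- The objects of $\mathrm{Wd}(R)$ are all words, including the empty one. A morphism $(U_i)\to(V_j)$ is a monotone map $\alpha$ of index sets such that $U_i\le V_{\alpha i}$ and every fiber is an ordered word.
- The objects of $\mathrm{Tr}(R)$, called *traces*, are finite families $(U_i)_{i\in I}$ with an acyclic orientation of the graph of non-orthogonal pairs. A morphism is a map $\alpha$ with $U_i\le V_{\alpha i}$ such that, whenever $i\to j$, either $\alpha i\to\alpha j$, or $\alpha i=\alpha j$ and $U_i\rhd U_j$.

Every word determines a trace, functorially.

**Lemma 3.1.** *The functor $\mathrm{Wd}(R)\to\mathrm{Tr}(R)$ is cofinal.*

*Proof.* Fix a trace $\tau=(U_i)_{i\in I}$. Let $\Pi$ be the set of total preorders on $I$ such that $i\to j$ implies $i\preceq j$, with strict inequality unless $U_i\rhd U_j$. Order $\Pi$ so that coarser preorders are larger.

An object of $\tau/\mathrm{Wd}(R)$ is a word $(V_j)$ with a map $\alpha$ such that $U_i\le V_{\alpha i}$ and the preorder induced by $\alpha$ lies in $\Pi$. This defines a functor $\tau/\mathrm{Wd}(R)\to\Pi$. We construct a left adjoint.

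Given $\pi\in\Pi$, list each block of $\pi$ along a linear extension of $\to$. Each block is then an ordered word. Let $L\pi$ be the word of their joins, with the quotient map from $I$.

There is at most one morphism $L\pi\to(V,\alpha)$, and its existence implies that $\pi$ refines the preorder of $\alpha$. Conversely, suppose $\pi$ refines that preorder. Two blocks with the same image under $\alpha$ concatenate to an ordered word, so (R) shows that the morphism exists. Thus $L$ is a left adjoint, and it remains to show that $\Pi$ is weakly contractible.

Let $X\subset\mathbb R^I$ consist of the points whose coordinates induce a preorder in $\Pi$. It is convex, and nonempty by acyclicity. Under $X\to\Pi$, the preimage of the set of refinements of $\pi$ is
$$\{t\in X: t_i<t_j\text{ whenever }i\prec_\pi j\}.$$
This set is relatively open, convex and nonempty. By McCord's theorem [McC, Theorems 2 and 6], a map to a finite poset with open, contractible preimages of principal down-sets identifies the weak homotopy type of its source with that of the nerve. Hence $\Pi$ is weakly contractible. ∎

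We also need a fiberwise criterion for comparing colimits. Let $\mathcal K\to\mathcal B$ be a functor of small categories. For $\sigma:[p]\to\mathcal B$, let $\Gamma_\sigma(\mathcal K)$ be the category of lifts $s:[p]\to\mathcal K$, with the natural transformations lying over the identity of $\sigma$.

**Lemma 3.2.** *Let $\mathcal K'\subset\mathcal K$ be a subcategory and $G$ a functor from $\mathcal K$ to a cocomplete ∞-category. Suppose that*
$$\operatorname*{colim}_{s\in\Gamma_\sigma(\mathcal K')}G(s_0)\longrightarrow\operatorname*{colim}_{s\in\Gamma_\sigma(\mathcal K)}G(s_0)$$
*is an equivalence for every $\sigma$. Then so is $\operatorname{colim}_{\mathcal K'}G\to\operatorname{colim}_{\mathcal K}G$.*

*Proof.* Let $\mathcal G\to\Delta^{\rm op}$ be the cocartesian Grothendieck construction of $[p]\mapsto\coprod_\sigma\Gamma_\sigma(\mathcal K)$. Let $e:\mathcal G\to\mathcal K$ send $s$ to $s_0$.

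By Thomason's theorem [Th], the nerve of $x/e$ is the realization of a bisimplicial set. Its $(p,q)$-simplices are the functors $[p]\times[q]\to x/\mathcal K$ whose arrows in the second direction lie over identities of $\mathcal B$. For fixed $q$, this is the nerve of a full subcategory of $\mathrm{Fun}([q],x/\mathcal K)$ containing the initial object.

So $x/e$ is weakly contractible and $e$ is cofinal. Therefore
$$\operatorname*{colim}_{\mathcal K}G\simeq\operatorname*{colim}_{[p]\in\Delta^{\rm op}}\coprod_\sigma\operatorname*{colim}_{s\in\Gamma_\sigma(\mathcal K)}G(s_0),$$
naturally in $\mathcal K$. ∎

## 4. Proof of Theorem A

Let $R_n(N)\subset\mathrm{Reg}(N)^n$ be the poset of ordered words of length $n$. The next lemma contains all the geometry. It avoids extending Cauchy surfaces, which is the step that required additivity in [BPS].

**Lemma 4.1.** *Let $G$ be a functor from $\mathrm{Reg}(N)^n$ to a cocomplete ∞-category that inverts componentwise Cauchy inclusions. Then the canonical map $\operatorname{colim}_{R_n(N)}G\to G(N,\dots,N)$ is an equivalence.*

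*Proof.* This is clear for $n\le1$.

Let $n=2$. Let $R'\subset R_2(N)$ consist of the disjoint pairs $(Q,P)$ of an open future set and an open past set. The inclusion has the left adjoint $(U,V)\mapsto(I^+(U),I^-(V))$, so it is cofinal.

Choose $\Sigma$, put $N^\pm=I^\pm(\Sigma)$, and let $R''\subset R'$ consist of the pairs contained in $(N^+,N^-)$. The inclusion $R''\subset R'$ has the right adjoint
$$r(Q,P)=(Q\cap N^+,\,P\cap N^-).$$
An inextendible timelike curve meeting $Q$ eventually lies in $Q\cap N^+$. So $Q\cap N^+$ is Cauchy in $Q$, and similarly $P\cap N^-$ is Cauchy in $P$. Since $r$ is cofinal,
$$\operatorname*{colim}_{R'}G\simeq\operatorname*{colim}_{R'}Gr\simeq\operatorname*{colim}_{R''}G=G(N^+,N^-)\simeq G(N,N).$$
All these maps commute with the canonical maps to $G(N,N)$.

For $n>2$, send $(U_1,\dots,U_n)$ to $(U_1,\operatorname{hull}(U_2\cup\dots\cup U_n))\in R_2(N)$. The comma category over $(U,V)$ is $\mathrm{Reg}(U)\times R_{n-1}(V)$. By induction, the left Kan extension of $G$ is $(U,V)\mapsto G(U,V,\dots,V)$. Now apply the case $n=2$. ∎

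*Proof of Theorem A.* Assume first that $\mathcal V$ is presentably symmetric monoidal. Let $\mathfrak F\in\mathrm{tPFA}^W(\mathcal V)$. We show that $\mathfrak F(N)\to\Phi_!\mathfrak F(N)$ is an equivalence.

The poset $R=\mathrm{Reg}(N)$ satisfies (R), with hulls of unions as joins. The relations $\rhd$ and $\perp$ do not change when computed in a region containing their arguments. Passing to images therefore gives $\mathcal K_\Phi(N)\simeq\mathrm{Tr}(R)$. By (K2) and Lemma 3.1,
$$\Phi_!\mathfrak F(N)\simeq\operatorname*{colim}_{\mathcal K}G,\qquad \mathcal K=\mathrm{Wd}(R),\quad G(U_1,\dots,U_n)=\bigotimes_i\mathfrak F(U_i).$$
The full subcategory $\mathcal K'$ of ordered words has the terminal object $(N)$. So the unit is the map $\operatorname{colim}_{\mathcal K'}G\to\operatorname{colim}_{\mathcal K}G$.

Apply Lemma 3.2 to the functor sending a word to its index set. Let $\sigma=(I_0\to\dots\to I_p)$ be a chain of monotone maps. Put $n=|I_0|$, and let $n_j$ be the sizes of the fibers of $I_0\to I_p$. Evaluation at $0$ gives functors
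$$\Gamma_\sigma(\mathcal K')\to R_n(N),\qquad\Gamma_\sigma(\mathcal K)\to\prod_{j\in I_p}R_{n_j}(N).$$
Both have left adjoints. These assign to $a\in I_q$ the join of the $U_i$ with $i\mapsto a$, and condition (R) ensures that the result is a lift of $\sigma$. So both evaluations are cofinal.

By Lemma 4.1, applied one factor at a time, both colimits in Lemma 3.2 map by equivalences to $\mathfrak F(N)^{\otimes n}$. Hence the unit is an equivalence.

In particular, $\Phi_!\mathfrak F$ satisfies the time-slice axiom, so the adjunction restricts to the theories satisfying it. Its unit is invertible and $\Phi^*$ is conservative. It is therefore an equivalence.

Any small ∞-operad is a full suboperad of a presentably symmetric monoidal ∞-category: take presheaves on its monoidal envelope [HA, §2.2.4, 4.8.1.12]. Since $\Phi^*$ does not change the values on colors, the equivalence restricts to this suboperad. Large targets are handled by enlarging the universe.

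Finally, if $\mathbf C\to\mathbf{Loc}$ is fibered in groupoids and $c$ lies over $N$, then $\mathbf C/c\simeq\mathrm{Reg}(N)$. The same proof applies. ∎

**Remark.** Some authors allow only nonempty connected spacetimes. For either operad, (K2) identifies such theories with those on $\mathbf{Loc}$ whose value on $M$ is the filtered colimit of the finite tensor products of the values on the components of $M$. So Theorem A also holds with that convention.

## 5. The universal branched development

Call a functor from $\mathbf{Loc}$ to a cocomplete ∞-category *admissible* if it is additive and inverts $W$. We shall glue to a spacetime all Cauchy extensions of all its regions, repeatedly, without changing the value of any admissible functor. Gluing along a maximal common development is an idea of Choquet-Bruhat and Geroch [CBG]. Here there is no field equation, so the developments branch.

**Definition 5.1.** A *branched spacetime* is an oriented, time-oriented Lorentzian $m$-manifold $E$, not necessarily Hausdorff or second countable, with an open cover $\mathrm{Sh}(E)\ni\emptyset$ by spacetimes, called *sheets*. Write $E(V)$ for the set of $\mathbf{Loc}$-isomorphisms from $V$ onto a sheet. We require:

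- **(H1)** Regions of sheets are sheets. The intersection of two sheets is a region of both.
- **(H2)** The union of an increasing sequence of sheets is a sheet.
- **(H3)** Finitely many sheets lie in a common sheet if any two of them do.
- **(H4)** If $P,Q$ are sheets, $P\cap Q$ is Cauchy in $Q$, and $P\cup Q$ is Hausdorff, then $P\cup Q$ is a sheet.
- **(H5)** Two elements of $E(V)$ that agree on a Cauchy region are equal.

By (H1), causal relations between two points do not depend on the common sheet in which they are computed. Neither do hulls. A spacetime with its regions is a branched spacetime, by Lemma 2.1(a) and (F4).

For admissible $A$, put
$$A(E)=\operatorname*{colim}_{U\in\mathrm{Sh}(E)}A(U).$$
Call an open inclusion $E\subset E'$ of branched spacetimes an *extension* if:

- the sheets of $E$ are exactly the sheets of $E'$ contained in $E$;
- $A(E)\to A(E')$ is an equivalence for every admissible $A$.

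**Theorem 5.2.** *Every spacetime $N$ has an extension $\widehat N$ such that $\widehat N(M)\to\widehat N(S)$ is bijective for every Cauchy region $S$ of every spacetime $M$.*

We need a completion procedure and an attaching step.

**Lemma 5.3.** *Let $\mathcal A_0$ be an open cover by spacetimes satisfying (H1) and (H3). Its completion $\mathcal A$ consists of the open sets $U$ that are spacetimes with $\mathrm{RC}(U)\subset\mathcal A_0$. Then $\mathcal A$ satisfies (H1)–(H3), and $\operatorname{colim}_{\mathcal A_0}A\simeq\operatorname{colim}_{\mathcal A}A$ for additive $A$.*

*Proof.* Suppose $U_1\subset U_2\subset\cdots$ are spacetimes, each a region of the next. Their union is Hausdorff, second countable and causal, and has compact diamonds. So it is a spacetime in which every $U_n$ is a region. Each of its compact subsets lies in some $U_n$. It follows that $\mathcal A$ consists of the unions of increasing sequences in $\mathcal A_0$.

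For two such unions, $U\cap U'=\bigcup_n(U_n\cap U'_n)$ is a region of both. This gives (H1), and the first paragraph then gives (H2).

For (H3), exhaust the given sets $U^i$ by increasing sequences $U^i_n\in\mathrm{RC}(U^i)$. For fixed $n$, any two of the $U^i_n$ lie in a member of $\mathcal A_0$. So their union has a hull in $\mathcal A_0$. The union of these hulls lies in $\mathcal A$ and contains every $U^i$.

Finally, $A|_{\mathcal A}$ is left Kan extended from $\mathcal A_0$ by Lemma 2.2. ∎

The following observation will help to verify (H4) for a completion. If $P,Q$ satisfy its hypotheses, then $P\cup Q$ is a spacetime by Lemma 2.1(b). Given $U\in\mathrm{RC}(P\cup Q)$, split $\overline U$ into a compact subset of $P$ and a compact subset of $Q$. Lemma 2.1(c) then gives
$$P_0\in\mathrm{RC}(P),\quad Q_0\in\mathrm{RC}(Q),\quad U\subset P_0\cup Q_0,\quad P_0\cap Q_0\text{ Cauchy in }Q_0. \tag{2}$$
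So it suffices to show that $P_0\cup Q_0\in\mathcal A_0$ for such $P_0,Q_0$.

**Proposition 5.4.** *Let $E$ be a branched spacetime. Let $S$ be a Cauchy region of a spacetime $B$, and suppose $S$ is a past set or a future set. For every $x\in E(S)$ there is an extension $E\subset E'$ in which $x$ extends to an element of $E'(B)$.*

*Proof.* By time reversal, assume $S$ is a past set.

By Zorn's lemma, $x$ has a maximal extension to an element of $E(C)$, where $C\supset S$ is a region of $B$. Chains have upper bounds by (H2) and second countability. The region $C$ is a past set, because every past-inextendible causal curve eventually stays in $S$. Identify $C$ with its image, and put
$$E'=E\cup_CB,\qquad F=B\setminus C=E'\setminus E .$$
The set $F$ is closed in $E'$ and is a future set of the open subset $B$. Hence:

$(*)$ A future-directed causal curve in $E'$ that reaches $F$ stays in $F$.

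Call an open set $M\subset E'$ *basic* if
$$M\text{ is Hausdorff},\qquad M\cap E\in\mathrm{Sh}(E),\qquad J_B^-(M\cap F)\cap F\subset M .$$
The sheets of $E$ and the set $B$ are basic. So is the intersection of two basic sets. For points of $M\cap F$, the relation $\le$ is the same in $M$ and in $B$.

**Step 1: basic sets.** We claim:

1. A basic set $M$ is a spacetime, and $M\cap E$ is a Cauchy region of it.
2. A subset $M'\subset M$ is basic if and only if it is a region in which $M'\cap E$ is Cauchy.

Suppose first that $M$ satisfies claim 1, as $B$ does. Let $M'\subset M$ be basic and let $\gamma$ be an inextendible future-directed causal curve in $M$. By $(*)$, the set $\gamma^{-1}(F)$ is empty or a ray $[t_0,\infty)$. By (H1), $\gamma^{-1}(M'\cap E)$ is an interval. If $\gamma$ meets $M'\cap F$, it does so in an interval beginning with $t_0$. By openness it then lies in $M'\cap E$ just before $t_0$. So $M'$ is a region, and $M'\cap E$ is Cauchy in it.

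For an arbitrary basic $M$, apply this to $M\cap B\subset B$. Lemma 2.1(b), with $P=M\cap E$ and $Q=M\cap B$, gives claim 1. The "only if" in claim 2 now follows from the previous paragraph.

For the "if", let $g\in F$ and $p\in M'\cap F$ with $g\le p$ in $B$. Then $g\le p$ in $M$. An inextendible causal curve of $M$ through both points meets $M'\cap E$, and by $(*)$ it does so before $g$. Thus $g\in M'$.

Let $\mathcal A_0$ consist of the regions of basic sets. By claim 2 it satisfies (H1).

**Step 2: (H3) for $\mathcal A_0$.** Suppose $U_i\cup U_j$ lies in a basic set $M_{ij}=M_{ji}$ for all $i,j$. Put $M_i=\bigcap_jM_{ij}$. By (H3) for $E$, the union of the sheets $M_i\cap E$ has a hull $H\in\mathrm{Sh}(E)$. We show that $M=H\cup\bigcup_iM_i$ is basic. Only the Hausdorff property needs proof.

If it fails, a sequence $c_n$ converges both to some $h\in H$ and to some $g\in M_i\cap F$. Choose $c\in M_i\cap E$ with $c\ll g$ in $M_i$. For large $n$ we have $c_n\in M_i\cap E$ and $c\ll c_n$. So $c\le h$ in $H$.

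By the definition of the hull, $h\le h'$ for some $h'\in M_j\cap E$. The sheet $M_{ij}\cap E$ contains $c$ and $h'$, and hence $h$. Thus $h$ and $g$ both lie in the Hausdorff set $M_{ij}$, a contradiction.

Define $\mathrm{Sh}(E')$ to be the completion of $\mathcal A_0$. It satisfies (H1)–(H3) and contains $B$. Its members inside $E$ are the sheets of $E$, by (H2) for $E$. Every compact subset of a sheet lies in a basic set.

**Step 3: (H4).** Let $P,Q$ satisfy the hypotheses of (H4) in $E'$. Call two points a *Hausdorff pair* if they are equal or have disjoint neighborhoods. This is an open condition on $E'\times E'$.

*Claim.* If $g\in F$ and $g\le p$ in $B$ for some $p\in P\cap F$, then $(g,q)$ is a Hausdorff pair for every $q\in Q$.

Suppose instead that $g\ne q$ and that $c_n$ converges to both. Choose $r\in P\cap Q$ with $r\ll q$ or $q\ll r$ in $Q$. Choose a basic set $M$ containing $p$ and $r$. It contains $g$, and hence $c_n$ for large $n$.

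- If $r\ll q$, then eventually $r\ll c_n$, so $r\le g\le p$ in $M$. Thus $g\in P$. This is impossible because $P\cup Q$ is Hausdorff.
- If $q\ll r$, then eventually $c_n\ll r$, so $g\le r$ in $M$. By $(*)$, $r\in F$ and $g\le r$ in $B$. A basic set containing $q$ and $r$ then also contains $g$. This is impossible because basic sets are Hausdorff.

This proves the claim.

Take $P_0,Q_0$ as in (2). Let $K_0\subset P$ be a compact causally convex set containing $P_0$, and let $M_1$ be a basic set containing $K_0$. The set
$$K=K_0\cup\big(J^-_{M_1}(K_0)\cap F\big)$$
is compact by (F2), and it is causally convex by $(*)$.

By the claim, every point of $K$ forms a Hausdorff pair with every point of the compact closure of $Q_0$ in $Q$. The same is then true for all points of a neighborhood of $K$. By Lemma 2.1(d) and Step 1, we can shrink $M_1$ to a basic neighborhood of $K$ such that $M_1\cup Q_0$ is Hausdorff.

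Choose a basic set $M_2'\supset Q_0$, and put $M_2=(M_1\cap M_2')\cup Q_0$. By Lemma 2.1(a), $M_2$ is a region of $M_2'$ in which $M_1\cap M_2=M_1\cap M'_2$ is Cauchy. Hence $M_1\cap M_2\cap E$ is Cauchy in $M_2$, and so also in $M_2\cap E$. By Step 1, $M_2$ is basic.

The union $M_1\cup M_2=M_1\cup Q_0$ is Hausdorff. By (H4) for $E$, its intersection with $E$ is a sheet. So $M_1\cup M_2$ is basic. By Lemma 2.1(a), $P_0\cup Q_0$ is a region of it, as required.

**Step 4: (H5).** Let $f,g\in E'(V)$ agree on a Cauchy region. By (H1), $V_0=f^{-1}(g(V))$ is a Cauchy region. Applying (F4) to $g^{-1}f:V_0\to V$ shows that $V_0$ is exactly the set where $f=g$.

Suppose $V_0\ne V$, and choose $\Sigma\subset V_0$. Let $v$ be a minimal point of the closed future set $J^+(\Sigma)\setminus V_0$. If that set is empty, let $v$ be a maximal point of $J^-(\Sigma)\setminus V_0$. By Lemma 2.1(d) or its time reverse, $v$ lies in arbitrarily small regions $O$ in which $O\cap V_0$ is Cauchy.

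The points $f(v),g(v)$ therefore cannot both lie in $E$, by (H5) for $E$. They cannot both lie in $B$, by (F4). So we may assume
$$f(v)\in F,\qquad f(O)\subset B,\qquad g(O)\subset E.$$

Identify $O$ with $f(O)$. Then $O\cap V_0\subset B\cap E=C$. By Lemma 2.1(a), $C\cup O$ is a region of $B$, and it is strictly larger than $C$.

By (H5) for $E$, the map $g$ is the identity on $O\cap C$. By (F4), applied to morphisms into $B$, it is also the identity on $O\cap g^{-1}(C)$. Hence $\mathrm{id}_C$ and $g$ glue to an isometry from $C\cup O$ onto $C\cup g(O)\subset E$. This image is Hausdorff, so it is a sheet by (H4) for $E$. This contradicts the maximality of $C$.

**Step 5: invariance.** Let $A$ be admissible, and consider
$$\mathrm{Sh}(E)\subset\{\text{basic sets}\}\subset\mathcal A_0\subset\mathrm{Sh}(E').$$
The first inclusion has the right adjoint $M\mapsto M\cap E$. This adjoint is cofinal and $A(M\cap E)\simeq A(M)$, so the first inclusion preserves the colimit of $A$.

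The second inclusion is cofinal, because the basic sets containing a given member of $\mathcal A_0$ form a nonempty poset closed under binary intersections. The third preserves the colimit by Lemma 5.3. ∎

*Proof of Theorem 5.2.* First consider a well-ordered chain of extensions $E_\alpha$. Give its union $E$ the completion of $\bigcup_\alpha\mathrm{Sh}(E_\alpha)$. Every compact subset of $E$ lies in some $E_\alpha$. So (2) reduces (H4), and Lemma 2.1(c) reduces (H5), to the same axioms for the $E_\alpha$.

By (H2), the sheets inside $E_\alpha$ are unchanged. By Lemma 5.3, $A(E)\simeq\operatorname{colim}_\alpha A(E_\alpha)$. Thus $E$ is an extension of every $E_\alpha$.

Now start with $N$ and perform $\omega_1$ rounds. In each round, well-order all problems $(S\subset B,x)$ of Proposition 5.4 present at its start, and solve them in turn. Take unions as above at limit stages. Let $\widehat N$ be the result. Every sheet is σ-compact, so it appears in some round. Hence every such problem in $\widehat N$ has a solution in $\widehat N$.

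An arbitrary Cauchy inclusion factors as $S\subset I^+(S)\subset M$. The first inclusion is that of a Cauchy past set, and the second that of a Cauchy future set. So $\widehat N(M)\to\widehat N(S)$ is surjective. It is injective by (H5). ∎

## 6. Proof of Theorem B

### The category $\mathbf D$

Call a presheaf of sets on $\mathbf{Loc}$ admissible if it is admissible as a functor to $\mathbf{Set}^{\rm op}$. The presheaf $\widehat N(-)$ is admissible, by (H2) and Theorem 5.2. Its category of elements is equivalent to $\mathrm{Sh}(\widehat N)$. Since $M\subset\widehat M$ is an extension, every admissible presheaf $Y$ satisfies
$$\mathrm{Nat}(\widehat M,Y)=\lim_{U\in\mathrm{Sh}(\widehat M)}Y(U)\cong Y(M).\tag{3}$$

Let $\mathbf D$ have the spacetimes as objects, and put
$$\mathbf D(M,N)=\mathrm{Nat}(\widehat M,\widehat N)\cong\widehat N(M).$$
Let $\lambda$ send $f:M\to N$ to the composite $M\to N\subset\widehat N$. By (3), $\lambda$ is a functor, and precomposition with $\lambda f$ is restriction along $f$. By Theorem 5.2 and the Yoneda lemma, $\lambda$ inverts $W$.

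For $f_i\in\widehat N(M_i)$, declare $f_1\perp f_2$ if $(f_1,f_2)$ belongs to $\widehat N(M_1\sqcup M_2)$. Equivalently, the images are causally disjoint in a common sheet. This relation is symmetric, and it is stable under post-composition by naturality.

For pre-composition, fix $f_2$ and consider the subpresheaf
$$Y(V)=\{f\in\widehat N(V):f\perp f_2\}.$$
It is additive by (H2). It inverts $W$ because $S\sqcup M_2$ is Cauchy in $V\sqcup M_2$ whenever $S$ is Cauchy in $V$. If $f_1\perp f_2$, then (3) shows that $f_1:\widehat M_1\to\widehat N$ factors through $Y$. This is stability under pre-composition.

So $\mathbf D$ is an orthogonal category, and $\lambda$ preserves orthogonality.

### Proof of part 1

Let $R=\mathrm{Sh}(\widehat N)$, with $\perp$ as just defined. For this poset, let $U\rhd V$ mean that $U$ and $V$ lie in a common sheet. Condition (R) follows from (H3).

Two regions of a sheet are orthogonal in $R$ exactly when they are causally disjoint in that sheet. Passing to images therefore identifies the category $\mathcal K_\lambda(N)$ of (K2) with $\mathrm{Tr}(R)$.

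If both $\mathbf{Loc}$ and $\mathbf D$ are given the empty orthogonality relation instead, the category in (K2) is $\mathrm{Wd}(R)$. The diagram on it is the restriction of the diagram on $\mathrm{Tr}(R)$. By Lemma 3.1, the two operadic Kan extensions have the same value at $N$.

By (K3), the second is the left Kan extension of the underlying functor $\mathfrak A:\mathbf{Loc}\to\mathrm{Alg}(\mathcal V)$. Hence the unit at $N$ is the underlying map of
$$\mathfrak A(N)\longrightarrow\operatorname*{colim}_{U\in\mathrm{Sh}(\widehat N)}\mathfrak A(U),$$
with the colimit taken in $\mathrm{Alg}(\mathcal V)$. The underlying functor is admissible, again by (K3). Since $N\subset\widehat N$ is an extension, this map is an equivalence. ∎

### Proof of part 2

In characteristic zero, strict algebras in cochain complexes over a colored operad form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations. Its localization is the ∞-category of algebras in $\mathcal D(k)$ [Hin, Theorem 4.1.1], compatibly with restriction along operad maps.

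Let $Q$ be a cofibrant replacement functor, and let $\lambda_!$ now denote the strict left adjoint. By part 1, the derived unit $Q\mathfrak A\to\lambda^*\lambda_!Q\mathfrak A$ is a quasi-isomorphism for $\mathfrak A\in\mathbf H$. Its target sends $W$ to isomorphisms.

For any dg AQFT $\mathfrak B$, put
$$\mathfrak B^c(M)=\operatorname*{colim}_{U\in\mathrm{RC}(M)}\mathfrak B(U).$$
This is a strictly additive dg AQFT, with a natural map to $\mathfrak B$.

If $\mathfrak B$ strictly inverts $W$, then so does $\mathfrak B^c$. Indeed, let $S\subset M$ be Cauchy. By Lemma 2.1(c), the pairs $(S_0,M_0)\in\mathrm{RC}(S)\times\mathrm{RC}(M)$ with $S_0$ Cauchy in $M_0$ form a directed set that is cofinal in both factors.

Define $\mathrm{St}:\mathbf H\to\mathbf S$ by $\mathrm{St}\,\mathfrak A=(\lambda^*\lambda_!Q\mathfrak A)^c$. Filtered colimits of complexes are exact, so we obtain natural quasi-isomorphisms in $\mathbf H$:
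$$\mathfrak A\longleftarrow Q\mathfrak A\longrightarrow\lambda^*\lambda_!Q\mathfrak A\longleftarrow\mathrm{St}\,\mathfrak A .$$

Now let $\mathfrak A\in\mathbf S$. Part 1, applied to the *ordinary* category of complexes, gives $\mathfrak A\cong\lambda^*\lambda_!\mathfrak A$. The composite
$$\mathrm{St}\,\mathfrak A\to\lambda^*\lambda_!Q\mathfrak A\to\lambda^*\lambda_!\mathfrak A\cong\mathfrak A$$
is a natural morphism in $\mathbf S$. It is a quasi-isomorphism by two-out-of-three. Thus $\mathrm{St}$ and the inclusion become inverse equivalences after localization. ∎

## 7. The comparison fails over $\mathbf{Loc}^{\rm rc}$

The category $\mathbf{Loc}^{\rm rc}$ of [BCGS] keeps only the morphisms whose image is Cauchy or relatively compact. By a tPFA on $\mathbf{Loc}^{\rm rc}$ we mean an algebra over the operad of time-orderable families of such morphisms.

**Proposition 7.1.** *For $m\ge2$ there is a tPFA on $\mathbf{Loc}^{\rm rc}$, valued in vector spaces and satisfying the time-slice axiom, that does not come from an AQFT on $\mathbf{Loc}^{\rm rc}$.*

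*Proof.* Let $\mathfrak F(M)$ have basis $1,b$, together with a vector $a$ when the Cauchy surfaces of $M$ are noncompact. To apply an operation $(f_i)$ to a tensor of basis vectors, first delete the factors $1$. Then use these rules:

- The empty tensor goes to $1$, and a single $b$ goes to $b$.
- A single $a$, in position $i$, goes to $a$ if $f_i$ is Cauchy.
- The tensor $a\otimes a$, in positions $i,j$, goes to $b$ if the images of $f_i$ and $f_j$ are met by the same inextendible timelike curves.
- Everything else goes to $0$.

A composite is Cauchy exactly when both factors are. The condition in the third rule is invariant under post-composition and under Cauchy pre-composition. Compatibility with operadic composition therefore reduces to the following assertion.

*Let $V_1,V_2$ be disjoint regions, let $U_1\in\mathrm{RC}(V_1)$ have a noncompact Cauchy surface $\Sigma$, and let $U_2\subset V_2$. Then $U_1,U_2$ are not met by the same inextendible timelike curves.*

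Suppose they are. Choose $p_n\in\Sigma$ converging to $p\in V_1\setminus\Sigma$. By achronality of $\Sigma$, no timelike curve through $p$ meets $\Sigma$, so none meets $U_1$. Hence $U_2$ misses $I^\pm(p)$.

Choose $p^-\ll p\ll p^+$ in $V_1$. For large $n$ there is an inextendible timelike curve through $p^-,p_n,p^+$. It meets $U_1$. It lies in $I^-(p)\cup V_1\cup I^+(p)$, so it misses $U_2$. This contradiction proves the assertion.

Thus $\mathfrak F$ is a tPFA, and it satisfies the time-slice axiom. Suppose it came from an AQFT. Let $M$ be a double cone in Minkowski space $N$. Using the future and past of a Cauchy surface of $M$, we find $a\cdot a=b$ in $\mathfrak F(M)$. But the algebra map $\mathfrak F(M)\to\mathfrak F(N)$ kills $a$ and does not kill $b$, which is impossible. ∎

With this definition of tPFAs, the proposition contradicts the 1-categorical equivalence over $\mathbf{Loc}^{\rm rc}$ stated in [BCGS]. Taking $H^0$ also rules out its cochain-valued analogue. The obstruction is that, when a Cauchy surface $\Sigma$ of the double cone is extended to $\widetilde\Sigma\subset N$, the inclusions $I^\pm_M(\Sigma)\subset I^\pm_N(\widetilde\Sigma)$ are neither Cauchy nor relatively compact.

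The example is not additive, so it does not affect [BPS]. Once all inclusions of regions are allowed, Theorem A gives the equivalence both globally and on each spacetime.
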